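\documentclass[11pt,leqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\av}{av}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\numberwithin{equation}{section}

\begin{document}

\title{Optimal Poincar\'e constants between random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gamma$ be the Poincar\'e constant, with exponent $p$, of maps from a random $d$-regular graph into an independent random regular graph. Altschuler, Dodos, Tikhomirov and Tyros proved that $\gamma\le\exp(10^{12}4^p\log^2d)$ and asked for the optimal dependence on $d$ and $p$. We determine $\gamma^{1/p}-1$ up to universal constant factors for all $d\ge3$ and $p\ge1$. In particular, $\gamma=1+\Theta(1/\sqrt d)$ for $p=1$ and $\gamma=1+\Theta(\sqrt{\log d/d})$ for $p=2$. We also show that $\gamma\le175$ for $p=1$ and every degree, and that $\gamma^{1/p}\sim p/\log(d-1)$ as $p\to\infty$. As a corollary, random regular graphs have $(1+\eps)$-universal approximators on $k$ points with $O(k/\eps^2)$ edges.
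\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Nonlinear spectral gaps}
Let $G$ be a $d$-regular graph on $[n]$, let $(M,\varrho)$ be a metric space, and let $p\ge1$. Following Mendel and Naor \cite{MN14}, write $\gamma(G,\varrho^p)$ for the least $\gamma$ such that every $f\colon[n]\to M$ satisfies
\[
\frac1{n^2}\sum_{u,v\in[n]}\varrho\big(f(u),f(v)\big)^p\le\frac{\gamma}{|E_G|}\sum_{\{u,v\}\in E_G}\varrho\big(f(u),f(v)\big)^p.
\]
For Hilbert space and $p=2$ this is $d/(d-\lambda_2(G))$. For other targets, such inequalities obstruct metric embeddings \cite{Ma97,MN14} and allow average distances to be estimated from few queries \cite{BGS07,MN15}.

Kleinberg asked whether $\gamma(G,\dist_H^2)$ is bounded when $G$ and $H$ are independent random cubic graphs \cite[Question 2.4]{MN15}. Mendel and Naor \cite{MN15} obtained a bound for a specially constructed sequence of graphs $G$, and Eskenazis, Mendel and Naor \cite{EMN25} extended this to $p=1$. The question itself was answered by Altschuler, Dodos, Tikhomirov and Tyros \cite[Theorem 1.3]{ADTT25a}. They showed that, with high probability,
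\begin{equation}\label{old}
\gamma(G,\dist_H^p)\le\exp\big(10^{12}\,4^p\log^2d\big)\quad\text{for every }p\ge1,
\end{equation}
and they posed the following problem.

\begin{problem}[{\cite[Problem 1.11]{ADTT25a}}]\label{prob}
How does the best possible bound in \eqref{old} depend on $d$ and $p$? Is there a much smaller numerical bound for $d=3$ and $p=1$?
\end{problem}

The same authors later proved a bound $C_d\log\log|M|$ for arbitrary finite targets \cite{ADTT25b}. Altschuler \cite{Al26} showed that Ramanujan graphs have the long-range expansion property used in the proof of \eqref{old}, and Polavarapu \cite{Po26} removed that property from a related theorem on normed spaces. To our knowledge, \eqref{old} is still the best bound recorded for Problem \ref{prob}.

\subsection{Main results}
Throughout, $d,\Delta\ge3$ are fixed, and $G,H$ are independent and uniform in the sets $G(n,d)$, $G(m,\Delta)$ of regular graphs on $[n]$ and $[m]$. No relation between $n$ and $m$ is assumed. \emph{With high probability} means with probability $1-O(\min\{n,m\}^{-\tau})$, where $\tau>0$ and the implied constant depend only on parameters fixed beforehand. Set
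\[
\Lambda(d,p):=\begin{cases}\min\big\{\frac1{2-p},\log d\big\}&p<2,\\ \log d&p\ge2,\end{cases}
\qquad
\Psi(d,p):=\begin{cases}\sqrt{\Lambda(d,p)/d}&1\le p\le2,\\ (\log d/d)^{1/p}&2<p\le\log d,\\ p/\log d&p>\max\{2,\log d\}.\end{cases}
\]
Our first result answers the first part of Problem \ref{prob}.

\begin{theorem}[Optimal Poincar\'e constant]\label{main}
There are universal constants $c,C>0$ such that the following hold for all $d,\Delta\ge3$.
\begin{enumerate}
\item[(i)] With high probability, $\gamma(G,\dist_H^p)^{1/p}\le1+C\,\Psi(d,p)$ for every $p\ge1$.
\item[(ii)] For each $p\ge1$, with high probability, $\gamma(G,\dist_H^p)^{1/p}\ge1+c\,\Psi(d,p)$.
\end{enumerate}
\end{theorem}

So the constant tends to $1$ as $d\to\infty$, and its rate changes at Kleinberg's exponent. It is $1+\Theta_p(d^{-1/2})$ for $p<2$, but $1+\Theta(\sqrt{\log d/d})$ for $p=2$. The logarithm is absent for Hilbert space.

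The next theorem answers the second part of the problem and gives the leading constant for large $p$.

\begin{theorem}[Small degrees and large exponents]\label{small}
Let $d,\Delta\ge3$.
\begin{enumerate}
\item[(i)] With high probability, $\gamma(G,\dist_H)\le175$.
\item[(ii)] For each $\delta>0$ there is $C_\delta$, depending only on $\delta$, such that with high probability
\[\gamma(G,\dist_H^p)^{1/p}\le(1+\delta)\frac{p}{\log(d-1)}+C_\delta\quad\text{for every }p\ge1.\]
\item[(iii)] For each $p\ge1$, with high probability,
\[\gamma(G,\dist_H^p)^{1/p}\ge\frac1{1-(d-1)^{-1/p}}\ge\frac p{\log(d-1)}.\]
\end{enumerate}
\end{theorem}

\begin{remark}
We do not determine the exact value for $d=3$ and $p=1$. It is at least $4.5-o(1)$, because every cubic graph has a bisection with at most $(1/6+o(1))n$ edges \cite{MP06}.
\end{remark}

The upper bound is two-sided, and it holds for one sequence of graphs chosen before $H$. This sharpens \cite[Theorem 1.6]{ADTT25a}.

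\begin{theorem}[A single sequence]\label{seq}
There is a universal $C$ with the following property. For each $d\ge3$ there are $n_0$ and sets $\mathcal A_n\subseteq G(n,d)$ of probability $1-O_d(n^{-\tau})$, where $n\ge n_0$ and $dn$ is even, such that for any choice of $G_n\in\mathcal A_n$ and any $\Delta\ge3$, the following holds with probability $1-O_{d,\Delta}(m^{-\tau'})$ over $H$. For all such $n$, all $p\ge1$ and all nonconstant $f\colon[n]\to[m]$,
\begin{equation}\label{two}
\frac1{1+C\Psi(d,p)}\le\Bigg(\frac{|E_{G_n}|^{-1}\sum_{\{u,v\}\in E_{G_n}}\dist_H(f(u),f(v))^p}{n^{-2}\sum_{u,v\in[n]}\dist_H(f(u),f(v))^p}\Bigg)^{1/p}\le1+C\Psi(d,p).
\end{equation}
Here $\tau=\tau(d)>0$ and $\tau'=\tau'(d,\Delta)>0$.
\end{theorem}

\subsection{Application to universal approximators}
A graph $U$ on $[k]$ is a \emph{$D$-universal approximator} for a metric $\varrho$ \cite{BGS07} if, for some $s>0$ and all points $x_1,\dots,x_k$, the quantity $s|E_U|^{-1}\sum_{\{i,j\}\in E_U}\varrho(x_i,x_j)$ lies between $k^{-2}\sum_{i,j}\varrho(x_i,x_j)$ and $D$ times that average. For random regular graphs, approximators with $O(k)$ edges were known with $D$ a large constant \cite{ADTT25a,EMN25}. We obtain $D=1+\eps$, with the same number of edges as \cite{BGS07} use for Hilbert space.

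\begin{corollary}\label{approx}
For each $0<\eps<1$ there are regular graphs $U_k$ on $[k]$, $k\ge k_0(\eps)$, of degree $O(\eps^{-2})$, with the following property. For each $\Delta\ge3$, with high probability over $H$, every $U_k$ is a $(1+\eps)$-universal approximator for $\dist_H$. Among regular graphs, this degree is optimal up to a universal factor.
\end{corollary}

\subsection{Proof overview}
Call a graph $\ell$-sparse if no set $Y$ spans more than $(1+1/\ell)|Y|$ edges. Small subsets of $H$ are $\ell$-sparse with $\ell$ close to $\diam(H)$. The use of such sparsity through random tree-like subgraphs is due to Arora et al.\ \cite{ALNRRV12} and Mendel--Naor \cite{MN15}. We also follow \cite{ADTT25a} in combining it with a union bound over maps.

The bound $175$ comes from an entropy inequality in the spirit of Bowen \cite{Bo10} and Backhausz--Szegedy \cite{BS18}. If $f$ makes the edges of $G$ short, then most of $[n]$ is mapped into a small part of $H$, and there the spectral gap of $G$ suffices.

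For the sharp bound we replace $H$, given $f$, by an abstract sparse graph that reproduces almost all relevant distances. It is built from a closure of the kind used by Shelah--Spencer \cite{SS88} and Hrushovski \cite{Hr93}. A truncated sparse metric can be approximated by giving each vertex a few positions in a tree. These approximations have small pseudo-dimension, so chaining applies.

The logarithm in the lower bound comes from a cluster of nearby vertices of $H$ that is shattered by distant vertices. We find it by a switching, similar to the local resampling of \cite{BHY19}.

\section{Background material}

\subsection{Notation}
Logarithms are natural. The letters $c,C$ denote positive universal constants that may change between occurrences, and subscripts indicate dependence on parameters. We write $e(Y)$ for the number of edges inside a vertex set $Y$, and $B(S,r)$ for the $r$-neighborhood of $S$. Set
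\[\rho:=\dist_H,\qquad b:=\Delta-1,\qquad L:=\log_bm,\qquad K_f(u,v):=\rho\big(f(u),f(v)\big).\]
In $H$, spheres of radius $r$ have at most $\frac32b^r$ vertices and balls have at most $3b^r$.

For $W\colon[n]^2\to\mathbb R$, let $\av_VW$ be its average over $[n]^2$ and $\av_GW$ its average over the $dn$ oriented edges of $G$. The corresponding $L_p$ norms are $\|W\|_{V,p}$ and $\|W\|_{G,p}$. Both measures have uniform marginals. For functions on $[n]$, $\av$ and $\|\cdot\|_p$ refer to the uniform probability measure.

\subsection{Random regular graphs}
In the \emph{configuration model}, the $dn$ half-edges are put in a uniformly random order, $v_i$ is the vertex of the $i$th one, and the edges are $\{v_{2i-1},v_{2i}\}$. The result is simple with probability at least $c_d>0$, and it is then uniform in $G(n,d)$. Each sequence $(v_i)$ has probability at most $(d!)^n/(dn)!\le(e/n)^{dn}$. Hence, for uniform $G\in G(n,d)$ and symmetric $w\ge0$,
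\begin{equation}\label{iid}
\E\prod_{\{u,v\}\in E_G}w(u,v)\le C_d^n\,(\av_Vw)^{dn/2}.
\end{equation}

Let $\lambda(G)$ be the largest modulus of a nontrivial adjacency eigenvalue. By Friedman's theorem \cite{Fr08}, for each $\eta>0$, with high probability $\lambda(G)\le2\sqrt{d-1}+\eta$. We say that $G$ is \emph{near-Ramanujan} if this holds with $\eta=10^{-4}$. In that case $d/(d-\lambda(G))\le17.5$. So if $\chi(u,v)$ indicates that $u,v$ lie in different cells of a partition, the Euclidean Poincar\'e inequality gives
\begin{equation}\label{cut}
\av_V\chi\le17.5\,\av_G\chi.
\end{equation}

\subsection{Empirical processes}
The \emph{pseudo-dimension} of a class of real functions is the largest $N$ for which there are points $\omega_i$ and reals $t_i$, $i\in[N]$, such that every subset of $[N]$ equals $\{i:W(\omega_i)>t_i\}$ for some $W$ in the class. It does not increase when a fixed continuous nondecreasing function, possibly depending on the point, is applied to the values.

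\begin{fact}\label{emp}
\begin{enumerate}
\item[(i)] \cite{Wa68} Any $N\ge s$ quadratic polynomials in $s$ real variables attain at most $(8eN/s)^s$ sign patterns in $\{-1,1\}^N$.
\item[(ii)] \cite[Theorem 2.6.7]{VW96} Let $Q$ be a probability measure and $0<\delta\le1$. A class of pseudo-dimension at most $D\ge1$, whose members satisfy $|W|\le F$, is covered by $(C/\delta)^{CD}$ balls in $L_2(Q)$ of radius $\delta\|F\|_{L_2(Q)}$.
\item[(iii)] \cite[Corollary 2.2.8]{VW96} Let $T\subseteq\mathbb R^q$ lie in the Euclidean ball of radius $r_0$ about $0$, with covering numbers $N(r)$. For independent uniform signs $\epsilon_i$,
$\E\sup_{t\in T}|\sum\epsilon_it_i|\le Cr_0+C\int_0^{r_0}\sqrt{\log N(r)}\,dr$.
\item[(iv)] \cite{Mau79} If a function $Z$ of a uniform permutation of $N$ points changes by at most $a$ under a transposition, then $\mathbb P[Z>\E Z+t]\le\exp(-ct^2/(Na^2))$.
\end{enumerate}
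\end{fact}

\section{Main technical results}

\subsection{Combinatorial properties of regular graphs}

\begin{definition}
A graph is \emph{$\ell$-sparse} if $e(Y)\le(1+1/\ell)|Y|$ for every vertex set $Y$. For $0<\zeta\le10^{-4}$, the graph $H$ has \emph{property $\mathcal S(\zeta)$} if:
\begin{enumerate}
\item[(A)] $H[Y]$ is $\big(\log_b(m/|Y|)-\zeta L\big)$-sparse whenever $1\le|Y|\le m^{1-2\zeta}$;
\item[(B)] $H$ is connected and $\diam(H)\le(1+\zeta)L$.
\end{enumerate}
A $d$-regular multigraph $G$ on $[n]$ has \emph{property $\mathcal M$} if, for all $A,B\subseteq[n]$ of densities $\alpha,\beta$,
\[\av_G1_{A\times B}\le50\Big(\alpha\beta+\frac{\log d}d(\alpha+\beta)\Big).\]
\end{definition}

These properties are of a familiar kind (cf.\ \cite{MN15,BF82,FKS89}). We prove them because we need the sharp constants in $\mathcal S(\zeta)$ and polynomial failure probabilities.

\begin{proposition}\label{typical}
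Properties $\mathcal S(\zeta)$ and $\mathcal M$ hold with high probability, both in the configuration model and for uniform regular graphs.
\end{proposition}

\begin{proof}
It suffices to treat the configuration model. Put $\ell(y):=\log_b(m/y)-\zeta L$, which decreases in $y$. If (A) fails, take a smallest set $Y$, of size $y\le m^{1-2\zeta}$, with $k:=e(Y)-y>y/\ell(y)$. It induces minimum degree at least $2$. To count such sets, choose $Y$, two half-edges at each of its vertices, $2k$ further half-edges, and a pairing of these. For large $m$, the expected number is at most
\[
\frac{m^y}{y!}\binom\Delta2^y\binom{\Delta y}{2k}\frac{2^{y+k}(y+k)!}{(\Delta(m-y))^{y+k}}\le b^y\binom{\Delta y}{2k}\Big(\frac{2y}m\Big)^k\le\big(8\Delta^2L^2m^{-\zeta}\big)^k.
\]
Here we used $2(y+k)\le\Delta y$, $y<kL$ and $b^y\le(m^{1-\zeta}/y)^k$. The sum over $k\ge1$ and $y<kL$ is $O(m^{-\zeta/2})$.

For (B), let $r:=\lceil(1/2+\zeta/3)L\rceil$. Under (A), the balls $B_j:=B(x,j)$ with $j\le r$ are $L/4$-sparse. Since $e(B_{j+1})\ge\Delta|B_j|-e(B_j)$, we get $|B_{j+1}|\ge(b-4\Delta/L)|B_j|$. So at least $s:=cm^{1/2+\zeta/3}$ half-edges leave $B_r$. Given $x,x'$, expose the edges meeting $B(\{x,x'\},r-1)$. If the two balls of radius $r$ are disjoint and each has $s$ unexposed half-edges, then the conditional probability that no edge joins them is at most $\exp(-cs^2/(\Delta m))$. A union bound gives $\diam(H)\le2r+1$.

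For $\mathcal M$, let $1\le|A|\le|B|=j$ and $s:=\lceil e^3d|A|j/n+8j\log d\rceil$. Any $s$ prescribed pairs of half-edges are present with probability at most $(e/(dn))^s$. So the probability that at least $s$ edges join $A$ to $B$ is at most
\[\binom{d|A|}s(dj)^s\Big(\frac e{dn}\Big)^s\le\Big(\frac{e^2d|A|j}{sn}\Big)^s.\]
This is at most $e^{-s}\le d^{-8j}$. If $j\le n/d^2$, it is also at most $(dj/n)^s\le(j/n)^{4j}$. There are at most $(en/j)^{2j}$ pairs $(A,B)$ for each $j$, so the total is $O_d(n^{-2})$.
\end{proof}

The next lemma is a variant of the random spanning trees in \cite{ALNRRV12,MN15}.

\begin{lemma}\label{forest}
Every finite $\ell$-sparse graph has a random spanning subgraph $F$ in which each component has at most one cycle, and which misses each given edge with probability at most $1/\ell$.
\end{lemma}

\begin{proof}
Any $k$ edges touch at least $k\ell/(\ell+1)$ vertices. By the max-flow min-cut theorem, the edge--vertex incidence graph has a fractional matching that gives every edge total weight $\ell/(\ell+1)$. Write it as a convex combination of matchings, and let $F$ consist of the matched edges. Each component of $F$ has no more edges than vertices.
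\end{proof}

\subsection{Main propositions}
In the first two propositions, $H$ is a fixed graph and $m$ is large in terms of $d$, $\Delta$ and the other parameters.

\begin{proposition}[The exponent $1$]\label{pone}
Let $H$ have property $\mathcal S(10^{-4})$ and let $n\ge10^5$. With probability at least $1-m^{-10^{-5}n}$, either $G$ is not near-Ramanujan or $\gamma(G,\rho)\le175$.
\end{proposition}

\begin{proposition}[Reduction to sparse graphs]\label{reduce}
Let $0<\sigma\le1/10$ and $t:=(1-\sigma)L$, and let $H$ have property $\mathcal S(\zeta)$ with $\zeta\le\sigma/8$. With probability at least $1-m^{-\zeta n/2}$, the following holds for every $f\colon[n]\to[m]$ and every $o\in f([n])$. There are a connected $t$-sparse graph $X$ and vertices $o,x_1,\dots,x_n$ of $X$ with
\[\dist_X(o,x_v)=\rho(o,f(v)),\qquad\dist_X(x_u,x_v)\ge K_f(u,v),\]
such that the set $\mathcal E:=\{(u,v):K_f(u,v)<\min\{\dist_X(x_u,x_v),t\}\}$ satisfies:
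\begin{enumerate}
\item[(i)] $|\mathcal E|\le m^{-\sigma/100}n^2$;
\item[(ii)] for every $A\subseteq[n]$, at most $\frac{100}\sigma\big(\frac1L\sum_{v\in A}\rho(o,f(v))+\zeta n\big)$ edges of $G[A]$ lie in $\mathcal E$.
\end{enumerate}
\end{proposition}

The third proposition does not involve $H$. Given $p$, call $(K,g)$ \emph{admissible} if $\|g\|_p=1$ and
\[K(u,v)=\min\{\dist_X(x_u,x_v),\ell\}/R,\qquad g(v)=\min\{\dist_X(o,x_v),\ell\}/R\]
for some $\ell,R>0$, some finite connected $\ell$-sparse graph $X$, and vertices $o,x_v$ of $X$. The \emph{cap} of the pair is $\kappa:=\ell/R$. Note that $\kappa\ge1$. Given $M\ge1$ and any $K,g$, put $B:=\{v:g(v)\le M\}$ and
\[W_{K,g}(u,v):=\big(K(u,v)^p-g(u)^p-g(v)^p\big)\,1_{B\times B}(u,v),\qquad\theta:=\max\{1,M^{p/2-1}\}.\]

\begin{proposition}[Uniform estimate for sparse graphs]\label{chain}
Let $1\le p\le\log d$ and $1\le M^p\le4d/\log d$. With probability $1-O_d(e^{-c_dn})$, every admissible pair satisfies
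\[\big|\av_GW_{K,g}-\av_VW_{K,g}\big|\le C^p\,\theta\sqrt{\Lambda(d,p)/d}.\]
\end{proposition}

The last proposition supplies the lower bound.

\begin{proposition}[A shattered cluster]\label{shatter}
Let $q\ge2$ be an integer, $0<\sigma\le1/(10q)$ and $0<\zeta\le\sigma/100$. With high probability, $H$ has vertices $x_1,\dots,x_q$ at mutual distances at most $\sigma L/2$, and vertices $y_I$ for $\emptyset\ne I\subseteq[q]$, with the following property. The distance $\rho(x_i,y_I)$ is within $3\zeta L$ of $(1-\sigma)L$ if $i\in I$, and within $3\zeta L$ of $(1-\sigma/2)L$ if $i\notin I$.
\end{proposition}

\section{Proof of Proposition \ref{pone}}

Put $\zeta:=10^{-4}$. Let $\mu_f$ be the image under $f$ of the uniform measure on $[n]$, and let $h(\mu)$ denote Shannon entropy.

\begin{lemma}\label{entropy}
With probability at least $1-m^{-10^{-5}n}$, either $G$ is disconnected or every $f$ satisfies
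$h(\mu_f)\le\big(6\av_GK_f/L+\zeta\big)\log m$.
\end{lemma}

\begin{proof}
Fix an integer $0\le T\le dnL$ and a map $f$, and write $\mu=\mu_f$ and $h=h(\mu)$. Consider
\[w(u,v):=b^{-K_f(u,v)}\big(\mu(f(u))\,\mu(f(v))\big)^{-1/2}.\]
By the inequality $\sqrt{\mu(x)\mu(y)}\le(\mu(x)+\mu(y))/2$, we have $\av_Vw\le\max_x\sum_yb^{-\rho(x,y)}\le4L$. If the edges of $G$ have total $K_f$-length $T$, then $\prod_{E_G}w=b^{-T}e^{dnh/2}$. By \eqref{iid}, this event has probability at most $(C_dL)^{dn}b^Te^{-dnh/2}$.

At most $e^{nh}$ maps have the same $\mu$. If $G$ is connected, then $\mu$ is determined by the plane shape of a rooted spanning tree, the image of the root, and the length and endpoint of the image of each tree edge. Thus at most $m4^n(4L)^nb^T$ measures $\mu$ can occur with total length $T$. Summing over $T,\mu,f$, the probability that $G$ is connected and some $f$ violates
\[(d/2-1)\,nh\le2T\log b+\tfrac12\zeta n\log m\]
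is at most $m(C_dL)^{3dn}m^{-\zeta n/2}\le m^{-10^{-5}n}$. Since $T=\frac{dn}2\av_GK_f$ and $2d/(d-2)\le6$, the lemma follows.
\end{proof}

Let $G$ be near-Ramanujan and satisfy the conclusion of the lemma, and fix $f$. If $\av_GK_f\ge L/174$, we are done because $\diam(H)\le(1+\zeta)L$. Otherwise $h(\mu_f)\le0.0346\log m$. By Markov's inequality, $S:=\{x:\mu_f(x)\ge m^{-0.18}\}$ has measure $s:=\mu_f(S)\ge0.807$. Put $r:=\lceil0.41L\rceil$. Since $|B(S,r)|\le3bm^{0.59}$, the graph $H[B(S,r)]$ is $0.409L$-sparse. Let $F$ be its random subgraph from Lemma \ref{forest}.

The metric of each component of $F$ is a nonnegative combination of cut metrics. Indeed, take one cut for each bridge, and cut the cycle, viewed as a circle, at antipodal pairs of points. Keep a cut of weight $w$ with probability $1-e^{-2w/L}$, independently, and partition each component by the kept cuts. Two vertices of a component are then separated with probability $1-e^{-2\dist_F/L}$. Finally choose $j$ uniformly from $\{0,\dots,r-1\}$, restrict this partition to $B(S,j)$, and add the complement of $B(S,j)$ as one cell.

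The ends of an edge of $H$ are separated with probability at most
\[\frac1r+\frac1{0.409L}+\frac2L\le\frac{6.89}L.\]
Hence any $x,y$ are separated with probability at most $6.89\rho(x,y)/L$. If $x\in S$, they are separated with probability at least $1-e^{-2\rho(x,y)/L}\ge0.864\rho(x,y)/L$.

Let $\Sigma_i$ be the contribution to $\av_VK_f$ of the pairs with exactly $i$ points in $f^{-1}(S)$. Taking expectations in \eqref{cut} gives $0.864(\Sigma_1+\Sigma_2)\le17.5\cdot6.89\av_GK_f$. The triangle inequality through a random point of $f^{-1}(S)$ gives $\Sigma_0\le\frac{1-s}s\Sigma_1$. Therefore
\[\av_VK_f\le\frac{17.5\cdot6.89}{0.864\cdot0.807}\av_GK_f\le175\av_GK_f.\tag*{$\square$}\]

\section{Proof of Proposition \ref{reduce}}

Put $\eta:=\sigma/100$ and $\ell:=(1-\sigma/2)L$. For each $x\in[m]$ fix a breadth-first spanning tree of $H$ rooted at $x$, and let $[x,y]$ be its path from $x$ to $y$. For $Z\subseteq[m]$ set
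\[Y(x,Z):=\{y:\rho(x,y)\le t,\ [x,y]\cap Z=\emptyset\}.\]
Fix $f$ and $o$, and let $\mu=\mu_f$.

\subsection{A closed set}
If $n\le m^{4\eta}$, let $S:=f([n])$. Otherwise let $S$ consist of $o$ and $\lfloor m^{2\eta}\rfloor$ independent samples from $\mu$. There are at most $m^{2/\sigma+2}$ sets $Y(x,Z)$ with $|Z|\le2/\sigma$. So, in both cases, we may assume that $S$ meets each of them that has measure greater than $m^{-\eta}$.

Let $U$ minimize $\Phi(U):=(1+1/\ell)|U|-e(U)$ among the sets $U\supseteq S$ with $|U|\le m^{\sigma/8}$. Such sets are $(1-\sigma/4)L$-sparse. Hence $\sigma|U|/(4L)\le\Phi(U)\le\Phi(S)\le2|S|$, and so $|U|\le8L|S|/\sigma\le m^{5\eta}$. By minimality,
\begin{equation}\label{closed}
e(U\cup Y)-e(U)\le(1+1/\ell)|Y|\quad\text{whenever }Y\cap U=\emptyset\text{ and }|Y|\le m^{6\eta}.
\end{equation}

We claim that
\begin{equation}\label{thin}
\mu\big(Y(x,U)\big)\le m^{-\eta}\quad\text{for every }x\in[m].
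\end{equation}
This is trivial if $x\in U$. Otherwise let $Z:=\{z:\rho(x,z)\le t,\ [x,z]\cap U=\{z\}\}$, so that $Y(x,U)=Y(x,Z)$. Suppose that $Z$ has $j:=\lfloor2/\sigma\rfloor+1$ points. The paths from $x$ to them form a tree with $j$ leaves in $U$ and a set $Y$ of at most $jt$ further vertices outside $U$. The tree has $|Y|+j-1$ edges, none inside $U$. Then \eqref{closed} gives $j-1\le jt/\ell$, hence $j\le\ell/(\ell-t)\le2/\sigma$, a contradiction. Thus $|Z|\le2/\sigma$. As $Y(x,Z)$ is disjoint from $S$, \eqref{thin} follows.

\subsection{The graph $X$}
For $v\in[n]$ let $Y_v:=\bigcup_{z\in U}[f(v),z]\setminus U$. It has at most $m^{6\eta}$ vertices. Form $X$ from disjoint copies of the graphs $H[U\cup Y_v]$, $v\in[n]$, by identifying their copies of $H[U]$. Let $x_v$ be the vertex $f(v)$ in the $v$th copy.

Consider a vertex set of $X$. Its part in $U$ is $\ell$-sparse. By \eqref{closed}, its part in each $Y_v$ adds at most $1+1/\ell$ edges per vertex. So $X$ is $\ell$-sparse, and hence $t$-sparse. The natural map $X\to H$ does not increase distances, and $\dist_X(x_v,z)=\rho(f(v),z)$ for all $z\in U$. In particular $X$ is connected, and $\dist_X(x_u,x_v)=K_f(u,v)$ whenever $[f(u),f(v)]$ meets $U$. Therefore
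\[\mathcal E\subseteq\mathcal E':=\{(u,v):f(v)\in Y(f(u),U)\text{ and }f(u)\in Y(f(v),U)\},\]
and (i) follows from \eqref{thin}.

\subsection{Exceptional edges}
If $n\le m^{4\eta}$, then $\mathcal E'=\emptyset$. So let $n>m^{4\eta}$. Then $|U|\le m^{3\eta}$, and there are at most $8^n$ triples $(o,U,A)$. Fix one, and fix the distances $r_v=\rho(o,f(v))$ for $v\in A$, for which there are at most $(2L)^n$ choices. Then at most $(3/2)^nm^{\sum r_v/L}$ restrictions $f|_A$ remain.

These data determine $\mathcal E'\cap A^2$, and we need only consider data for which this set has at most $m^{-\eta}n^2$ elements. Apply \eqref{iid} with $w=m^\eta$ on this set and $w=1$ elsewhere. It shows that the set contains more than $s$ edges of $G$ with probability at most $C_d^nm^{-\eta s}$. Take $\eta s=\sum r_v/L+\zeta n$. The total failure probability is at most $(C_dL)^nm^{-\zeta n}\le m^{-\zeta n/2}$. \qed

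\section{Proof of Proposition \ref{chain}}

\subsection{Tree kernels}
Let $\mathcal T(s,k)$ be the class of kernels $(u,v)\mapsto\dist_T(\Pi_u,\Pi_v)$. Here $T$ is a finite tree with nonnegative edge lengths, and $\Pi_1,\dots,\Pi_n$ are nonempty vertex sets with $|\Pi_v|\le k$ and $\sum|\Pi_v|\le s$.

\begin{lemma}\label{pdim}
The pseudo-dimension of $\mathcal T(s,k)$ is at most $Cs\log(2k)$.
\end{lemma}

\begin{proof}
We use the standard degeneration of the hyperbolic plane to a tree. Represent each element of each $\Pi_v$ by its own leaf, attached by an edge of length $0$. Root the tree, and let $h(\cdot)$ denote depth. Give the edges distinct powers of two $c_e$, and let $e^-$ be the endpoint of $e$ nearer the root. For a leaf $a$ and $\omega>1$ put
\[z_a:=\sum_{e\text{ above }a}c_e\,\omega^{-h(e^-)},\qquad w_a:=\omega^{-h(a)}.\]
If distinct leaves $a,a'$ branch at depth $h_0$, then $\omega^{h_0}(z_a-z_{a'})$ tends to a nonempty signed sum of distinct $c_e$ as $\omega\to\infty$. This sum is nonzero. Hence
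\[\log_\omega\frac{(z_a-z_{a'})^2}{w_aw_{a'}}\longrightarrow\dist_T(a,a').\]

Suppose that pairs $(u_i,v_i)$ with thresholds $t_i$, $i\in[N]$, are shattered, where $N\ge2s$. Then $u_i\ne v_i$. Fix $2^N$ witnesses, and increase the $t_i$ slightly so that no distance in a witness equals a threshold. For one sufficiently large $\omega$, the pattern of each witness is determined by the sizes $|\Pi_v|$ and by the nonzero signs of
\[(z_a-z_{a'})^2-\omega^{t_i}w_aw_{a'}\qquad(i\in[N],\ a\in\Pi_{u_i},\ a'\in\Pi_{v_i}).\]
There are at most $2^s$ choices of sizes. For each, these are at most $Nk^2$ quadratic polynomials in at most $2s$ variables. Fact \ref{emp}(i) gives $2^N\le2^s(4eNk^2/s)^{2s}$, so $N\le Cs\log(2k)$.
\end{proof}

The point of the next lemma is that vertices close to $o$ need few positions.

\begin{lemma}\label{label}
Let $(K,g)$ be admissible with cap $\kappa$, and let $k\ge k_0\ge1$ be integers. There is a random tree kernel $K^*$ with $|\Pi_v|\le5k$ and $\E|\Pi_v|\le4k_0+9kg(v)/\kappa$ such that, at every pair $(u,v)$,
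\[K\le K^*\le\min\{\kappa,g(u)+g(v)\},\qquad\mathbb P[K^*\ne K]\le\begin{cases}2^{-k_0}&K<\kappa/2,\\(K/\kappa)^k&K\ge\kappa/2.\end{cases}\]
\end{lemma}

\begin{proof}
Work in the universal cover of $X$. Fix a lift $\tilde o$ of $o$ and a breadth-first tree $T_0$ of $X$ rooted at $o$. Let $\tilde x_v$ be the lift of $x_v$ along $T_0$. Let $F_1,\dots,F_k$ be independent copies of the subgraph in Lemma \ref{forest}.

In each component of $F_i$, choose a spanning tree containing all of that component's $T_0$-edges, and choose a lift $\iota_i$ of this tree. Require $\iota_i(o)=\tilde o$. If the component has an extra edge, let $\iota_i^+,\iota_i^-$ be the two lifts reached from $\iota_i$ by crossing that edge in either direction. Otherwise let $\iota_i^\pm=\iota_i$. A simple path in $F_i$ from $x$ to $y$ uses the extra edge at most once. It therefore lifts to a path from $\iota_i(x)$ to one of $\iota_i(y),\iota_i^\pm(y)$.

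Let $\Pi_v$ contain $\tilde x_v$, all the points $\iota_i(x_v)$, and the points $\iota_i^\pm(x_v)$ for $i\le k_0$. If $g(v)\ge\kappa/4$, include $\iota_i^\pm(x_v)$ for all $i\le k$. Attach a star with $n$ arms of length $\ell/2$ by an edge of length $\ell$, and add its $v$th tip to $\Pi_v$. Keep a finite subtree containing these points, and divide all lengths by $R$.

We have $\iota_i(x_v)=\tilde x_v$ unless $F_i$ misses an edge of the $T_0$-path to $x_v$. This has probability at most $g(v)/\kappa$, which gives the bounds on $|\Pi_v|$. Distances between lifts dominate distances in $X$, so $K^*\ge K$. The tips and the points $\tilde x_v$ give the upper bound on $K^*$.

Finally, let $K(u,v)<\kappa$. A fixed geodesic from $x_u$ to $x_v$ fails to lie in $F_i$ with probability at most $K/\kappa$. If it lies in some $F_i$ with $i\le k_0$, then $K^*=K$. When $K\ge\kappa/2$, one of $g(u),g(v)$ is at least $\kappa/4$, and then any $i\le k$ will do.
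\end{proof}

\subsection{Covering numbers}
Let $\mathcal W$ be the class of kernels $W_{K,g}$ with $(K,g)$ admissible, and write $\Lambda=\Lambda(d,p)$.

\begin{lemma}\label{cover}
Let $Q$ be the average of the oriented-edge measures of two multigraphs with property $\mathcal M$. Then $\|W\|_{L_2(Q)}\le C^p\theta$ for all $W\in\mathcal W$. For $0<\delta\le1$, the class $\mathcal W$ is covered by $\exp\big(C\Lambda n\delta^{-1}\log^2(2/\delta)\big)$ balls in $L_2(Q)$ of radius $C^p\theta\delta$.
\end{lemma}

\begin{proof}
Put $\hat g:=\delta\lfloor g/\delta\rfloor$. Since $\av g\le1$, there are at most $(C/\delta)^n$ possibilities for $(B,\hat g)$. Fix one. Put $\bar g:=1+\hat g\ge g$ and
\[F(u,v):=\theta\,\big(\bar g(u)\bar g(v)\big)^{p/2}\,1_{B\times B}(u,v).\]
The function $y:=\bar g^p1_B$ has $\av y\le2^p$ and $y\le(2M)^p$. Integrating property $\mathcal M$ over pairs of level sets of $y$ gives
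\[\|F\|_{L_2(Q)}^2\le50\,\theta^2\Big(4^p+2\frac{\log d}d(2M)^p2^p\Big)\le C^p\theta^2.\]
For $u,v\in B$, let $a_+\ge a_-$ be the numbers $\bar g(u),\bar g(v)$, which lie in $[1,2M]$. Then $a_+^{p-1}a_-\le2^pF$. By the triangle inequality, $K(u,v)$ differs from $\max\{g(u),g(v)\}$ by at most $a_-$. So $|W_{K,g}|\le C_1^pF$ for a universal $C_1$, which proves the first assertion.

Apply Lemma \ref{label} with $k_0:=\lceil2\log_2(2/\delta)\rceil$. If $\kappa>4M$, take $k:=k_0$. Otherwise take $k:=k_0+\lceil k_1\rceil$, where
\[k_1:=\kappa/\delta\quad(p\ge2),\qquad k_1:=\min\{\kappa/\delta,\ \delta^{-2/(2-p)}\}\quad(p<2).\]
In all cases,
\begin{equation}\label{sizes}
\E\sum_v|\Pi_v|\le Cn/\delta,\qquad\log(10k)\le C\Lambda\log(2/\delta).
\end{equation}
We claim that on $B\times B$,
\begin{equation}\label{err}
a_+^{2p-2}\,\E(K^*-K)^2\le C^p\delta^2F^2.
\end{equation}
Always $0\le K^*-K\le2a_-$. If $K<\kappa/2$, then $\E(K^*-K)^2\le\delta^2a_-^2$, and \eqref{err} follows. If $K\ge\kappa/2$, then $\kappa\le4\min\{a_+,M\}$, and
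\[\E(K^*-K)^2\le\min\big\{4a_-^2,\ (\kappa-K)^2(K/\kappa)^k\big\}\le\min\{2a_-,\kappa/k\}^2.\]
When $k\ge\kappa/\delta$, this is at most $\delta^2a_-^2$ again. Otherwise $p<2$ and $k^{p-2}\le\delta^2$. The bound is then at most $(2a_-)^p(4a_+/k)^{2-p}\le16\delta^2a_-^pa_+^{2-p}$, which also gives \eqref{err}.

Let $W^*$ be $K^{*p}-\hat g(u)^p-\hat g(v)^p$, truncated to the interval $[-C_1^pF,C_1^pF]$. Both $W^*$ and $W_{K,g}$ vanish off $B\times B$. On $B\times B$,
\[|W^*-W_{K,g}|\le p(2a_+)^{p-1}(K^*-K)+2p\,\delta a_+^{p-1}.\]
By \eqref{sizes}, \eqref{err} and Markov's inequality, some outcome has $\sum|\Pi_v|\le Cn/\delta$ and $\|W^*-W_{K,g}\|_{L_2(Q)}\le C^p\theta\delta$.

With $(B,\hat g)$ fixed, $W^*$ is a fixed pointwise nondecreasing function of $K^*$. By Lemma \ref{pdim} and \eqref{sizes}, all the resulting kernels $W^*$ lie in one class of pseudo-dimension at most $C\Lambda n\delta^{-1}\log(2/\delta)$. Fact \ref{emp}(ii) completes the proof.
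\end{proof}

\subsection{Completion of the proof}
Work in the configuration model, and put $Z:=\sup_{\mathcal W}|\av_GW-\av_VW|$. All members of $\mathcal W$ are symmetric and bounded by $(2M)^p\le4d^2$. For each $i\le dn/4$, replace the edges $v_{4i-3}v_{4i-2}$ and $v_{4i-1}v_{4i}$ by $v_{4i-3}v_{4i-1}$ and $v_{4i-2}v_{4i}$. The resulting multigraph $G'$ has the same law as $G$.

Given the pairing that defines $G$, each new edge is a uniform pair of half-edges from distinct edges of $G$. Hence the conditional mean of $\av_{G'}W$ is $\av_VW+O_d(1/n)$, uniformly in $W$. By Jensen's inequality,
\[\E Z\le\frac2{dn}\,\E\sup_{\mathcal W}\Big|\sum_i\xi_i(W)\Big|+O_d(1/n),\]
where $\xi_i(W)$ is the sum of $W$ over the $i$th two old edges minus its sum over the $i$th two new edges. Swapping the half-edges in positions $4i-2$ and $4i-1$ preserves the law of the ordering and negates $\xi_i$. So we may insert independent signs $\epsilon_i$ in the sum.

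Condition on the ordering, and let $Q$ be the average of the oriented-edge measures of $G$ and $G'$. Then $\sum_i\xi_i(W)^2\le4dn\|W\|_{L_2(Q)}^2$ for every symmetric $W$. With high probability both multigraphs have property $\mathcal M$. Lemma \ref{cover} and Fact \ref{emp}(iii) now give
\[\E Z\le\frac{C^p\theta}{\sqrt{dn}}\sqrt{\Lambda n}\int_0^1\frac{\log(2/\delta)}{\sqrt\delta}\,d\delta+o(1)\le C^p\theta\sqrt{\Lambda/d}\]
for $n$ large in terms of $d$. A transposition changes $Z$ by $O_d(1/n)$. By Fact \ref{emp}(iv), $Z\le\E Z+d^{-1/2}$ except with probability $e^{-c_dn}$. Conditioning on simplicity finishes the proof. \qed

\section{Proof of Proposition \ref{shatter}}

Put $r:=\lfloor\sigma L/4\rfloor$. View $H$ as a uniform pairing of half-edges conditioned to be simple. Let $h_1,\dots,h_q$ be independent uniform half-edges, at vertices $a_1,\dots,a_q$. We first shatter the $a_i$, and then switch edges to bring them close together.

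\subsection{Random vertices are shattered}
We use the Chebyshev polynomial bound of \cite{CFM94}. Suppose that $\lambda(H)\le\lambda$ and that the sets $Y',Y''$ are at distance greater than $k$. With $A$ the adjacency matrix and $T_k$ the Chebyshev polynomial,
\[0=\langle T_k(A/\lambda)1_{Y'},1_{Y''}\rangle\ge T_k(\Delta/\lambda)\,|Y'||Y''|/m-\sqrt{|Y'||Y''|}.\]
Since $\Delta/(2\sqrt b)=\cosh(\frac12\log b)$, Friedman's theorem lets us assume that $|Y'||Y''|\le4m^2b^{-(1-\zeta/2)k}$ for all such sets.

Let $|Y'|=\lceil m^{\sigma+\zeta}\rceil$. By this bound and the bound on the size of balls, all but $O(m^{1-\zeta/2})$ vertices have their distance to $Y'$ in the interval
\[J:=\big[(1-\sigma-2\zeta)L,\ (1-\sigma)L\big].\]
Now let $|Y|\ge m^{1/2}$ and let $a$ be a uniform vertex. Choose a maximal family of disjoint subsets $Y'\subseteq Y$ of this size, and apply Markov's inequality. With high probability, at least $m^{-2\sigma}|Y|$ points $y\in Y$ have $\rho(y,a)\in J$. Also with high probability, at least half the points $y\in Y$ have $\rho(y,a)\ge(1-\zeta)L$.

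Start with the set of vertices at distance at least $(1-\zeta)L$ from the vertex $1$, and apply these statements to $a_1,\dots,a_q$ in turn. Since $2q\sigma\le1/5$, with high probability each $I\subseteq[q]$ has a vertex $y_I$ with
\begin{equation}\label{yI}
\rho(y_I,a_i)\in J\ \ (i\in I),\qquad\rho(y_I,a_i)\ge(1-\zeta)L\ \ (i\notin I),\qquad\rho(y_I,1)\ge(1-\zeta)L.
\end{equation}
Also with high probability, $1,a_1,\dots,a_q$ are at mutual distances at least $(1-\zeta)L$, and $B(1,3r)$ is a tree. Call $(H,h_1,\dots,h_q)$ \emph{good} if all this holds.

\subsection{The switching}
For a good tuple, choose vertices $x_1,\dots,x_q$ at distance $r$ from $1$ with distinct ancestors at depth $q$, and choose two outward half-edges at each $x_i$. Make these choices by a fixed rule that depends only on the pairs meeting $B(1,r-1)$. Let the chosen half-edges lead to $x_i'$ and $x_i''$, and let $h_i$ lead from $a_i$ to $a_i'$. For every $i$, replace
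\[x_ix_i',\ x_ix_i'',\ a_ia_i'\qquad\text{by}\qquad x_ia_i,\ x_ia_i',\ x_i'x_i''.\]
The result is a simple pairing $H'$. Let $k_i$ be the rewired half-edge at $x_i'$. The tuple $(H',k_1,\dots,k_q)$ determines $(H,h_1,\dots,h_q)$, because the pairs meeting $B(1,r-1)$ are unchanged. Hence the proportion of simple pairings that arise as some $H'$ is at least the probability of being good. It remains to check the distances in $H'$.

The $x_i$ are at mutual distances at most $2r$. Fix $I\ne\emptyset$ and $j\in I$. By \eqref{yI}, an $H$-geodesic from $y_I$ to $a_j$ avoids $B(1,r+1)$, and the switching lengthens it by at most $q$. So $\dist_{H'}(y_I,x_j)\le(1-\sigma)L+q+1$. For $i\notin I$, adding $2r$ gives the required upper bound.

For the lower bounds, put $\Sigma_j:=\{x_j,x_j',x_j'',a_j,a_j'\}$. Each new edge lies inside one $\Sigma_j$, and distinct sets $\Sigma_j$ are at $H$-distance at least $2(r-q)$. Consider an $H'$-path from $y_I$ to $x_i$, and its first vertex in $\bigcup\Sigma_j$. Unless this vertex is $a_j$ or $a_j'$ with $j\in I$, the path has length at least $(1-\zeta)L-r-1\ge(1-\sigma/2)L$. In the remaining case, its initial part has length at least $(1-\sigma-2\zeta)L-1$. If moreover $i\notin I$, the path later joins two distinct sets $\Sigma_{j'},\Sigma_{j''}$ by edges of $H$, which adds at least $2(r-q)$. These are the required lower bounds. \qed

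\section{Proofs of the main results}

\subsection{A rough bound}
Suppose that $G$ is near-Ramanujan and $\gamma(G,\rho)\le175$. Given $f$, choose $o$ so that $\phi:=\rho(o,f(\cdot))$ has $\av\phi\le\av_VK_f\le175\av_GK_f$. We claim that
\begin{equation}\label{rough}
\|\phi\|_p\le C\big(1+p/\log d\big)\|K_f\|_{G,p}\quad\text{for all }p\ge1.
\end{equation}
Note that $|\phi(u)-\phi(v)|\le K_f(u,v)$. The claim follows from standard scalar arguments (cf.\ \cite{Ma97,Na14}).

For $p\ge2$, let $N$ be the transition matrix of the simple random walk on $G$. By Riesz--Thorin interpolation, $\|N^k-\av\|_{p\to p}\le2(\lambda(G)/d)^{2k/p}\le1/2$ for $k=\lceil Cp/\log d\rceil$. Hence
\[\|\phi-\av\phi\|_p\le2\|\phi-N^k\phi\|_p\le2k\|K_f\|_{G,p}.\]
For $p\le2$, apply \eqref{cut} to the level sets of $\phi^p$, and use H\"older's inequality. As $\phi\le2\av\phi$ on at least half of $[n]$,
\[\tfrac12\big(\|\phi\|_p^p-(2\av\phi)^p\big)\le\av_V|\phi(u)^p-\phi(v)^p|\le C\|\phi\|_p^{p-1}\|K_f\|_{G,p}.\]
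This proves \eqref{rough}.

The triangle inequality gives $\|K_f\|_{V,p}\le2\|\phi\|_p$ and $\|K_f\|_{G,p}\le2\|K_f\|_{V,p}$. Consequently, for any universal $c_1>0$, \eqref{two} holds whenever $\Psi(d,p)\ge c_1$.

\subsection{Proof of Theorem \ref{seq}, Theorem \ref{main}(i) and Theorem \ref{small}(i)}

\subsubsection*{Parameters}
Put $\zeta:=10^{-4}/d$ and $c_0:=(2C_2)^{-2}$, where $C_2\ge2$ is the universal constant in \eqref{light} below. That constant does not depend on $c_0$. Let $\mathcal P_n$ be the set of $p\in[1,\log d]$ with $np\in\mathbb Z$ and $\Psi(d,p)\le c_0$. For $p\in\mathcal P_n$ put
\[\eps:=\Psi(d,p)\ge d^{-1/2},\qquad M:=c_0/\eps\ge1,\]
and let $\sigma$ be the power of two in $(\eps/2,\eps]$. We have $M^p\le\eps^{-p}\le4d/\log d$. This is clear if $\Lambda=\log d$. Otherwise $p/2=1-1/(2\Lambda)$, and $(d/\Lambda)^{p/2}\le2(d/\Lambda)\,d^{-1/(2\Lambda)}\le4d/\log d$.

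\subsubsection*{Good events}
Call $G$ \emph{regularly spread} if it is near-Ramanujan, has property $\mathcal M$, and satisfies the conclusion of Proposition \ref{chain} for every $p\in\mathcal P_n$. This holds with high probability. For $H$ with property $\mathcal S(\zeta)$, say that $(G,H)$ \emph{fails} if the conclusion of Proposition \ref{pone} fails, or that of Proposition \ref{reduce} fails for one of the $O(\log d)$ values of $\sigma$. For $n\ge n_0(d)$ and $m\ge m_0(d,\Delta)$, this has probability at most $m^{-2an}$ over $G$, where $a=a(d)>0$.

We pass to a single sequence as in \cite{ADTT25a}. Let $\mathcal A_n$ consist of the regularly spread $G$ such that, for all $\Delta$ and all $m\ge m_0(d,\Delta)$,
\[\mathbb P_H\big[H\text{ has property }\mathcal S(\zeta)\text{ and }(G,H)\text{ fails}\big]\le m^{-an}.\]
By Markov's inequality, this requirement excludes a set of probability at most $\sum_{m\ge4}m^{1-an}$, which is exponentially small in $n$. Also $\sum_{n\ge n_0}m^{-an}=O_d(1/m)$ for large $n_0$. So, for any choice of $G_n\in\mathcal A_n$, with high probability $H$ has property $\mathcal S(\zeta)$ and no pair $(G_n,H)$ fails. Such a pair has $\gamma(G_n,\rho)\le175$, which proves Theorem \ref{small}(i). It remains to prove \eqref{two} for such a pair $(G,H)$. Theorem \ref{main}(i) then follows.

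\subsubsection*{Normalization}
By the rough bound we may assume that $\Psi(d,p)\le c_1$, with $c_1$ a sufficiently small universal constant. Then $d$ is large and $p\le\log d$. Rounding $p$ down to a multiple of $1/n$ does not increase $\Psi$, and it changes both norms by a factor at most $n^{2/n}$. So we may assume that $p\in\mathcal P_n$.

Fix a nonconstant $f$ and put $t:=(1-\sigma)L$. Choose $o\in f([n])$ to minimize $R:=\|\min\{\rho(o,f(\cdot)),t\}\|_p$, and set
\[g:=\min\{\rho(o,f(\cdot)),t\}/R,\qquad K:=\min\{K_f,t\}/R.\]
Then $\|g\|_p=1\le\|K\|_{V,p}$. The diameter bound gives $RK\le K_f\le(1+2\sigma)RK$. It therefore suffices to show that
\begin{equation}\label{goal}
\big|\,\|K\|_{G,p}-\|K\|_{V,p}\big|\le C\eps.
\end{equation}
Write $g_-(u,v):=\min\{g(u),g(v)\}$ and $B:=\{g\le M\}$.

\subsubsection*{Pairs inside $B$}
Take $X$ from Proposition \ref{reduce}, and put $\tilde K(u,v):=\min\{\dist_X(x_u,x_v),t\}/R$. The pair $(\tilde K,g)$ is admissible with cap $\kappa=t/R$. With $M_1:=\min\{M,\kappa\}$, we have $g\le M_1$ on $B$ and
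\[0\le W_{\tilde K,g}-W_{K,g}\le2p(2M_1)^{p-1}\,g_-\,1_{\mathcal E\cap B^2}.\]
By Proposition \ref{reduce}(i), the $V$-average of the right side tends to $0$ as $m\to\infty$. For the $G$-average, apply Proposition \ref{reduce}(ii) to $A=\{s<g\le M\}$, use $\rho(o,f(v))/L\le2g(v)/\kappa$, and integrate over $0\le s\le M_1$. This gives
\[
\av_G\big(W_{\tilde K,g}-W_{K,g}\big)\le\frac{C^pM_1^{p-1}}{\sigma d}\Big(\frac{\av(g^21_B)}\kappa+\zeta M_1\Big)\le\frac{C^p}{\sigma d}\Big(M_1^{p-2}\av(g^21_B)+1\Big)\le\frac{C^p\theta^2}{\eps d}.
\]
In the last step, $\av(g^21_B)\le M_1^{2-p}$ if $p\le2$, and $\av g^2\le1$ if $p\ge2$. Combining this with Proposition \ref{chain},
\begin{equation}\label{light}
\big|\av_GW_{K,g}-\av_VW_{K,g}\big|\le C^p\Big(\theta\sqrt{\frac\Lambda d}+\frac{\theta^2}{\eps d}\Big)\le C_2^p\,c_0^{p/2-1}\eps=\frac{2^{-p}\eps}{c_0}.
\end{equation}
For the second inequality with $p\ge2$, substitute $\theta=(c_0/\eps)^{p/2-1}$ and $\Lambda/d=\eps^p$. For $p<2$, substitute $\theta=1$ and $\Lambda/d=\eps^2$, and note that $c_0^{p/2-1}\ge1$.

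\subsubsection*{The remaining pairs}
Define $\hat K\ge0$ by $\hat K^p:=g(u)^p+g(v)^p+W_{K,g}$. Then $\hat K=K$ on $B^2$, and $|\hat K-K|\le2g_-$ elsewhere. Let $\alpha_s$ be the density of $\{g>s\}$. The set $\{g_->s\}\setminus B^2$ is covered by the rectangle $\{g>s\}\times\{g>\max\{s,M\}\}$ and its transpose. By property $\mathcal M$, its measure under either average is at most
\[100\,\alpha_s\Big(\alpha_M+\frac{2\log d}d\Big)\le900\,\alpha_sM^{-p}.\]
Integrating against $ps^{p-1}ds$ shows that $\hat K-K$ has norm at most $1800\eps/c_0$ in both $L_p$ spaces. In particular, $\|\hat K\|_{V,p}\ge1/2$.

The terms $g(u)^p$ and $g(v)^p$ have the same mean under both averages. So \eqref{light} and the inequality $|x-y|\le|x^p-y^p|/y^{p-1}$ give $|\|\hat K\|_{G,p}-\|\hat K\|_{V,p}|\le\eps/c_0$. This proves \eqref{goal}. \qed

\subsection{Proof of Theorem \ref{small}(ii)}
We may assume that $\delta\le1$. Choose $k=k(\delta)$ so large that $\beta:=(k+1)(d-1)^{-k/2}$ satisfies
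\[\log\frac1{2\beta^2}\ge\frac{k\log(d-1)}{1+\delta}\ge2\quad\text{for all }d\ge3.\]
Let $N$ be the transition matrix of the $k$-step non-backtracking walk on the vertices of $G$. With $U_j$ the Chebyshev polynomials of the second kind and $\tilde A:=A_G/(2\sqrt{d-1})$, we have \cite{ABLS07}
\[d(d-1)^{k-1}N=(d-1)^{k/2}\big(U_k(\tilde A)-U_{k-2}(\tilde A)/(d-1)\big).\]
Since $|U_j|\le j+1$ on $[-1,1]$, Friedman's theorem gives $\|N-\av\|_{2\to2}\le\beta$ with high probability. For related $L_p$ estimates, see \cite{LP16}.

Put $P:=p/\log(d-1)$. By \eqref{rough} we may assume that $P\ge k$, so that $p\ge2$. Rescale distances so that $\|K_f\|_{G,p}=1$. Take $\phi$ as in \eqref{rough}, and put $\psi:=P+\phi$. Each step of the walk is a uniform oriented edge, so $\|\psi-N\psi\|_p\le k$. By Jensen's inequality,
\[\|N\psi\|_p^p\le\|N(\psi^{p/2})\|_2^2\le(\av\psi^{p/2})^2+\beta^2\|\psi\|_p^p.\]
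If $(\av\psi^{p/2})^2\le\beta^2\|\psi\|_p^p$, it follows that
\[\|\psi\|_p\le\frac k{1-(2\beta^2)^{1/p}}\le k+(1+\delta)P.\]
Otherwise put $q:=\log(4/\beta^2)\le k\log(d-1)\le p$. By the Paley--Zygmund inequality, $\psi\ge e^{-q/p}\|\psi\|_p$ on a set of density greater than $e^{-q}$. By Markov's inequality and \eqref{rough}, some point of that set has $\phi\le e\|\phi\|_q\le Ck$. Hence $\|\psi\|_p\le e^{k/P}(P+Ck)\le P+Ck$.

Finally, $K_f(u,v)\le\phi(u)+\phi(v)\le\psi(u)\psi(v)/P$. So $\|K_f\|_{V,p}\le\|\psi\|_p^2/P\le(1+\delta)^2P+Ck$. Replacing $\delta$ by $\delta/3$ completes the proof. \qed

\subsection{Proof of Theorem \ref{small}(iii)}
We use the usual radial test function. Put $\beta:=(d-1)^{-1/p}$ and fix $k$. With high probability, $G$ has a vertex whose $k$-neighborhood is a tree. Let $\phi:=\beta^j$ at distance $j<k$ from this vertex, and $\phi:=0$ elsewhere. Then
\[\av_V|\phi(u)-\phi(v)|^p\ge(1-o(1))\frac{2d(k-1)}{n(d-1)},\qquad\av_G|\phi(u)-\phi(v)|^p=\frac2n\big((k-1)(1-\beta)^p+1\big).\]
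For large $k$ the ratio exceeds $(1-\beta)^{-p}$ by a fixed amount. This remains true if the values of $\phi$ are replaced by nearby rationals. After scaling to integers, $\phi$ can be realized along a geodesic of $H$, because $\diam(H)\to\infty$. \qed

\subsection{Proof of Theorem \ref{main}(ii)}
Theorem \ref{small}(iii) gives $\gamma(G,\rho^p)^{1/p}-1\ge((d-1)^{1/p}-1)^{-1}$. This is at least $c\Psi(d,p)$ if $p\ge\max\{2,\log\log d\}$, or if $d$ is bounded by a universal constant. So let $d$ be large and $p<\log\log d$.

We show that if $\sigma\le\min\{1/40,1/p\}$ and $D:=d\sigma^p\ge1$, then with high probability
\begin{equation}\label{lower}
\gamma(G,\rho^p)^{1/p}\ge1+c\,\sigma\min\big\{1,\sqrt{\log(1/\sigma)/D}\big\}.
\end{equation}
This suffices. For $p\ge2$, take $\sigma:=(\log d/(pd))^{1/p}\ge\Psi(d,p)/2$; then $D=\log d/p\le2\log(1/\sigma)$. For $p<2$, take $\sigma:=e^{-\Lambda/4}/40$. Then $D\ge\log(1/\sigma)$ and $\sigma^{1-p/2}\ge c$, so the right side of \eqref{lower} is at least $1+c\sqrt{\Lambda/d}$.

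To prove \eqref{lower}, put $\alpha:=\sigma^p$ and $q:=\lfloor1/(20\sigma)\rfloor$. Apply Proposition \ref{shatter} with $q+1$ points and with $\zeta$ small in terms of $d,p,\sigma$. Assume also that $H$ has property $\mathcal S(\zeta)$. Define a random map $f$ as follows.
\begin{itemize}
\item Each vertex of $G$ is independently \emph{far} with probability $\alpha$, and \emph{near} otherwise.
\item A far vertex $u$ receives an independent uniform set $I(u)\subseteq[q]$, and $f(u):=y_{I(u)\cup\{q+1\}}$.
\item A near vertex $v$ chooses an index $i(v)\in[q]$ that lies in $I(u)$ for as many far neighbors $u$ as possible. Ties are broken uniformly and independently. Then $f(v):=x_{i(v)}$.
\end{itemize}
With high probability, all but an $o(1)$ fraction of the edges of $G$ lie in no triangle. We compare such an edge with a pair of vertices at distance at least $3$ in $G$. Given that both ends are near, their indices are independent and uniform in both cases. Given that both are far, their sets are independent and uniform in both cases. Given that $u$ is far and $v$ is near, the event $i(v)\in I(u)$ has probability $1/2$ for the distant pair. Write $1/2+\chi$ for its probability on the edge.

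If $v$ has $j$ far neighbors, the $q$ counts that it compares are independent $\mathrm{Bin}(j,1/2)$ variables. By the standard lower bound for binomial tails, their maximum has mean at least $j/2+c\min\{j,\sqrt{j\log q}\}$. Here $j\sim\mathrm{Bin}(d,\alpha)$ has mean $D\ge1$, so $j\ge D/2$ with probability at least $1/8$. By symmetry among the neighbors of $v$, $D\chi$ is the expected excess of the maximum over $j/2$. Thus
\[\chi\ge c\min\big\{1,\sqrt{\log(1/\sigma)/D}\big\}.\]
Taking expectations over $f$, and using $p\sigma\le1$,
\[
\frac{\E\av_VK_f^p-\E\av_GK_f^p}{L^p}\ge2\alpha(1-\alpha)\chi\big[(1-\tfrac\sigma2)^p-(1-\sigma)^p\big]-O_p(\zeta)-o(1)\ge c\,\alpha\chi p\sigma.
\]
On the other hand, $\E\av_GK_f^p\le\big((\sigma/2)^p+2\alpha(1+\zeta)^p\big)L^p\le4\alpha L^p$. Some outcome of $f$ therefore shows that $\gamma(G,\rho^p)\ge1+c\chi p\sigma$. Since $\chi p\sigma\le1$, taking $p$th roots gives \eqref{lower}. \qed

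\subsection{Proof of Corollary \ref{approx}}
Let $C$ be as in Theorem \ref{seq}, and recall that $\Psi(d,1)=d^{-1/2}$. Choose an even $d=O(\eps^{-2})$ with $(1+C/\sqrt d)^2\le1+\eps$. Then any $U_k\in\mathcal A_k$ works, with $s=1+C/\sqrt d$.

Conversely, let a $d$-regular graph on $[k]$ be a $(1+\eps)$-universal approximator for a metric with at least two points, where $k$ is large in terms of $d$. Testing the indicator of one vertex gives $s\le1+\eps$. By a theorem of Alon \cite{Al97}, some bisection cuts at most a $1/2-c/\sqrt d$ fraction of the edges. Testing it gives $1/2-o(1)\le(1+\eps)(1/2-c/\sqrt d)$, so $d\ge c\eps^{-2}$. \qed

\end{document}
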